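\documentclass[11pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Localization in adiabatic shear flow\\ via a shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a hyperbolic-parabolic model for shear bands in which thermal softening competes with strain
hardening and strain-rate hardening. Its localizing self-similar solutions correspond to a heteroclinic orbit
of a four-dimensional system, which Lee, Katsaounis and Tzavaras constructed by geometric singular
perturbation theory. We give a short elementary proof of their theorem. Orbits leaving the first equilibrium
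can exit a fixed slab only transversally, so shooting in one parameter yields an orbit that never exits.
An explicit monotone quantity and a maximum principle force this orbit to converge to the second equilibrium.
\end{abstract}

\section{Introduction}

When a metal is sheared very rapidly, the deformation may concentrate in thin layers known as shear bands.
The mechanism proposed by Zener and Hollomon \cite{ZH} is that plastic work heats the material, and the hotter
parts then yield more easily. It is expressed by the system
\begin{equation}\label{pde}
 v_t=\sigma_x,\qquad \gamma_t=v_x=u,\qquad \theta_t=\sigma u,\qquad \sigma=\theta^{-\alpha}\gamma^m u^n
\end{equation}
for the velocity $v$, strain $\gamma$, strain rate $u$, temperature $\theta$ and stress $\sigma$.
The exponents $\alpha$, $m$ and $n$ measure thermal softening, strain hardening and rate sensitivity.

In the regime $m+n<\alpha$, Lee, Katsaounis and Tzavaras \cite{LKT} found self-similar solutions of
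\eqref{pde} that focus on $x=0$ at a rate $\lambda>0$. They reduced the problem to the system
\begin{equation}\label{S}\tag{S}
\begin{aligned}
 \dot p&=p\Big(\frac{r-a}{\lambda}+2-\lambda pr-q\Big),\\
 \dot q&=q\big(1-\lambda pr-q\big)+bpr,\\
 n\dot r&=r\Big(\frac{\alpha-m-n}{\lambda(1+\alpha)}(r-a)+\lambda pr+q
   +\frac{\alpha r}{\lambda}\Big(s-\frac{1+m+n}{1+\alpha}\Big)+\frac{n\alpha}{\lambda(1+\alpha)}\Big),\\
 \dot s&=s\Big(\frac{\alpha-m-n}{\lambda(1+\alpha)}(r-a)+\lambda pr+q
   -\frac{r}{\lambda}\Big(s-\frac{1+m+n}{1+\alpha}\Big)-\frac{n}{\lambda(1+\alpha)}\Big),
\end{aligned}
\end{equation}
with $a,b$ given by \eqref{ab} below. Their main result \cite[Theorem 1]{LKT} states that, for small $n\ge0$,
two equilibria $M_0$ and $M_1$ of \eqref{S} are joined by an orbit leaving $M_0$ in a prescribed
direction. The purpose of this article is to prove that result by elementary means. It appears below as
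Theorem \ref{thm}, with the additional information that the threshold for $n$ is uniform as $\lambda\to0$.

Focusing solutions of this type were first obtained by Katsaounis, Olivier and Tzavaras \cite{KOT} for an
exponential stress law, where the problem is planar. For the power law, the case $\alpha=0$ is treated in
\cite{LT} and the case $m=0$ in \cite{LKT18}, both by geometric singular perturbation theory. The proof
in \cite{LKT} is the only one we know for the general case. It applies the Poincar\'e--Bendixson theorem at
$n=0$, and passes to $n>0$ using Fenichel's slow manifolds \cite{Fen}, the persistence of the unstable foliation
of an overflowing invariant manifold, and Szmolyan's transversality argument \cite{Sz}.

Here we work directly at a fixed $n>0$ and do not perturb from a singular orbit. The proof rests on two
identities. The first gives $\ddot r$ at the points where $\dot r=0$. It shows that orbits issuing from $M_0$ can
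leave a slab $\rho\le r\le R$ only transversally, and it acts as a maximum principle on two invariant
planes. The second, which expresses that the velocity profile is increasing, drives the orbits that remain in
the slab to one of these planes. Beyond this we need only the contraction principle, continuous dependence on
data, the invariance of $\omega$-limit sets and the connectedness of an interval.

Several ingredients are borrowed. The variables $(p,q,r,s)$ come from \cite{LKT}. So does the idea of a barrier
at a level of $r$ below both $1$ and its value at $M_1$, used there for $n=0$ \cite[Lemma 7.1]{LKT}.
Topological shooting goes back to Wa\.zewski \cite{Wa}; see the book of Hastings and McLeod \cite{HM}, and
see \cite{ISS} for a recent instance of shooting along an unstable manifold for self-similar profiles.
Numerical shooting for special cases of \eqref{S} is discussed in \cite[Section 9]{LKT}. The integral equation
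in Lemma \ref{lem:local} is Perron's \cite[Chapter 13]{CL}. No result from these works is assumed below.

Section \ref{sec:system} recalls the reduction to \eqref{S} and derives the identities, and Section
\ref{sec:equil} describes the equilibria. Section \ref{sec:char} treats the two ends of the orbit. The theorem
is stated and proved in Section \ref{sec:proof}, and Section \ref{sec:loc} returns to the
self-similar profiles.

\section{Self-similar solutions and the $(p,q,r,s)$-system}\label{sec:system}

Let $\alpha>0$, $m>-1$, $0\le n<\alpha-m$ and $\lambda>0$. Set $D=1+2\alpha-m-n$ and
\begin{equation}\label{ab}
 a=\frac{2+2\alpha-n}{D}+\frac{2(1+\alpha)}{D}\lambda,\qquad b=\frac{1+m}{D}+\frac{1+m+n}{D}\lambda .
\end{equation}
Then $b>0$ and $a=b+\lambda+1$. With $\xi=t^\lambda x$, the functions
\[
 \gamma=t^a\Gamma(\xi),\quad v=t^bV(\xi),\quad \theta=t^{2b}\Theta(\xi),\quad
 \sigma=t^{2b-a}\Sigma(\xi),\quad u=t^{a-1}U(\xi)
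\]
solve \eqref{pde} when
\begin{equation}\label{ode}
\begin{gathered}
 V'=U,\qquad \Sigma'=bV+\lambda\xi U,\qquad \Sigma=\Theta^{-\alpha}\Gamma^mU^n,\\
 a\Gamma+\lambda\xi\Gamma'=U,\qquad 2b\Theta+\lambda\xi\Theta'=\Sigma U .
\end{gathered}
\end{equation}
System \eqref{S} is \eqref{ode} written for $p=\xi^2\Gamma/\Sigma$, $q=b\xi V/\Sigma$, $r=U/\Gamma$ and
$s=\Sigma\Gamma/\Theta$ as functions of $\eta=\log\xi$. We write $\chi=(p,q,r,s)$ and work in the sector
$\cP=\{p\ge0,\ q\ge0,\ r>0,\ s>0\}$.

Introduce the constants
\[
 \beta=\frac{1+\alpha}{\alpha-m-n}>1,\qquad s_*=\frac{1+m+n}{1+\alpha}
\]
and the functions
\[
 w=q+\lambda pr,\qquad g=\frac{r-a}{\beta}+\lambda w,\qquad h=r(s-s_*)+\frac{n}{1+\alpha}.
\]
In this notation \eqref{S} becomes
\begin{equation}\label{short}
 \dot p=p\Big(\frac{r-a}{\lambda}+2-w\Big),\quad \dot q=q(1-w)+bpr,\quad
 n\lambda\dot r=r(g+\alpha h),\quad \lambda\dot s=s(g-h).
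\end{equation}
For $n>0$ the hyperplanes $p=0$, $r=0$ and $s=0$ are invariant, and $\dot q=bpr$ on $q=0$. Hence the open
orthant $(0,\infty)^4$ is positively invariant.

\begin{lemma}\label{lem:id}
Along a solution in $\cP$,
\begin{gather}
 \dot w=w(1-w)+pr(r-1)+\lambda p\dot r,\label{wdot}\\
 \lambda\frac{d}{d\eta}\log(sr^{-n})=-(1+\alpha)h,\qquad
 \lambda\frac{d}{d\eta}\log(s^\alpha r^n)=(1+\alpha)g.\label{logs}
\end{gather}
If $n>0$, then
\begin{equation}\label{key}
 n\lambda^2\,\frac{\ddot r}{r}=\lambda^2w(1-w)+\lambda^2pr(r-1)+(1+\alpha)rsg
 \qquad\text{wherever }\dot r=0 .
\end{equation}
If $p,q>0$, then $L=\log p-(1+\beta)\log q-\frac{\beta}{1+\alpha}\log(s^\alpha r^n)$ satisfies
\begin{equation}\label{lyap}
 \dot L=1-\beta-(1+\beta)\frac{bpr}{q}\le 1-\beta<0 .
\end{equation}
\end{lemma}

\begin{proof}
The first two equations of \eqref{short} give $\dot q+\lambda r\dot p=w(1-w)+pr(r-a+b+\lambda)$. This is
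\eqref{wdot}, since $a=b+\lambda+1$. The last two equations give \eqref{logs}.

At a point where $\dot r=0$ we have $\alpha h=-g$ and $n\lambda\ddot r=r(\dot g+\alpha\dot h)$. At such a point
also $\dot g=\lambda\dot w$ and
\[
 \lambda\alpha\dot h=\lambda\alpha r\dot s=\alpha rs(g-h)=(1+\alpha)rsg,
\]
so \eqref{key} follows from \eqref{wdot}. Finally, by \eqref{short} and \eqref{logs},
\[
 \dot L=\Big(\frac{r-a}{\lambda}+2-w\Big)-(1+\beta)\Big(1-w+\frac{bpr}{q}\Big)
 -\Big(\frac{r-a}{\lambda}+\beta w\Big),
\]
which is \eqref{lyap}.
\end{proof}

\section{Equilibria and linearization}\label{sec:equil}

The equilibria to be connected are
\[
 M_i=(0,i,r_i,s_i),\qquad r_i=a-i\lambda\beta,\qquad s_i=s_*-\frac{n}{(1+\alpha)r_i},\qquad i=0,1 .
\]
From now on we fix $\alpha$, $m$ and an upper bound $\Lambda$ for the rate, and assume
\begin{equation}\label{range}
 \alpha>0,\qquad -1<m<\alpha,\qquad 0<\lambda\le\Lambda<\frac{2(\alpha-m)}{1+m}.
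\end{equation}
The meaning of ``$n$ small'' and the constants in $O(n)$ will depend only on $(\alpha,m,\Lambda)$.
At $n=0$ one has $r_1=\frac{1+\alpha}{D}\big(2-\frac{1+m}{\alpha-m}\lambda\big)$, which is bounded away from
zero by \eqref{range}. By continuity there are constants $\rho\in(0,1)$ and $R$, depending only on
$(\alpha,m,\Lambda)$, such that for small $n$
\begin{equation}\label{levels}
 2\rho\le r_1<a\le R-1 .
\end{equation}
In particular $s_i=s_*+O(n)>0$, so both equilibria lie in $\cP$.

\medskip\noindent{\bf The case $n>0$.}
The plane $\Pi_i=\{p=0,\ q=i\}$ is invariant, and on it $w=i$ and $g=(r-r_i)/\beta$. Thus \eqref{key} yields
a maximum principle:
\begin{equation}\label{maxp}
 \text{in }\Pi_i\cap\cP,\quad \dot r=0\quad\text{implies}\quad
 \operatorname{sign}\ddot r=\operatorname{sign}(r-r_i).
\end{equation}
The Jacobian $J$ of the vector field at $M_0$ is block lower triangular. With $\delta=s_0-s_*=O(n)$, its diagonal
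blocks are
\[
 A=\begin{pmatrix}2&0\\ ab&1\end{pmatrix},\qquad
 B=\frac1\lambda\begin{pmatrix}\frac an\big(\frac1\beta+\alpha\delta\big)&\frac{\alpha a^2}{n}\\[3pt]
 s_0\big(\frac1\beta-\delta\big)&-as_0\end{pmatrix}.
\]
For small $n$,
\[
 \det B=-\frac{(1+\alpha)a^2s_0}{n\lambda^2\beta}<0,\qquad
 \operatorname{tr}B=\frac{1}{n\lambda}\Big(\frac a\beta+O(n)\Big)>4 .
\]
So $J$ has four simple eigenvalues: a negative one, $1$, $2$, and some $\mu>4$. As in \cite{LKT}, we denote the
eigenvectors for $2$ and $\mu$ by
\[
 X_{01}=(1,ab,*,*),\qquad X_{03}=(0,0,1,*).
\]
The third component of $X_{03}$ can be normalized to $1$ because $B_{12}\ne0$.

\medskip\noindent{\bf The case $n=0$.}
Now the third equation of \eqref{S} is a constraint. The last two equations of \eqref{short} hold if $g=h=0$,
in particular on the surface
\begin{equation}\label{surf}
 r=\frac{a-\lambda\beta q}{1+\lambda^2\beta p},\qquad s=s_* .
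\end{equation}
For $n=0$ we consider only solutions on this surface. They are governed by a smooth planar system for $(p,q)$,
whose Jacobian at the origin is $A$. The eigenvector $(1,ab)$ of $A$ lifts to the tangent vector
$X_{01}=(1,ab,-\lambda\beta a(b+\lambda),0)$, which is the vector $X_{01}$ of \cite[Appendix C]{LKT} at $n=0$.

\section{The two ends of the heteroclinic orbit}\label{sec:char}

\subsection{Behavior as $\eta\to-\infty$}

We first construct the orbits along which we shall shoot. In this subsection, constants may depend on all the
parameters.

\begin{lemma}\label{lem:local}
Let $n>0$ be small. For $k=(\kappa,\kappa')\in\R^2$ near the origin, \eqref{S} has a solution $\chi_k$ on
$(-\infty,0]$ such that $\chi_k(0)$ is continuous in $k$ and
\begin{equation}\label{expan}
 \chi_k(\eta)=M_0+\kappa e^{2\eta}X_{01}+\kappa'e^{\mu\eta}X_{03}+O\big(|k|^2e^{4\eta}\big).
\end{equation}
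If $\kappa=0$, then $\chi_k$ lies in $\Pi_0$. For $n=0$ and small $k=\kappa\in\R$, there is a solution satisfying
\eqref{expan} with the term in $X_{03}$ omitted.
\end{lemma}

\begin{proof}
For $y=\chi-M_0$ the system reads $\dot y=Jy+N(y)$, where $N(0)=0$ and
$|N(y)-N(\tilde y)|\le C(|y|+|\tilde y|)|y-\tilde y|$ near the origin. Let $P$ be the spectral projection of
$J$ onto $X_{03}$, so that $|e^{\tau J}(I-P)|\le Ce^{2\tau}$ for $\tau\ge0$. Consider continuous functions
on $(-\infty,0]$ with finite norm $\|y\|=\sup e^{-2\eta}|y(\eta)|$, and define
\begin{align*}
 \cT y(\eta)={}&\kappa e^{2\eta}X_{01}+\kappa'e^{\mu\eta}X_{03}\\
 &+\int_{-\infty}^\eta e^{(\eta-\tau)J}(I-P)N(y(\tau))\,d\tau-\int_\eta^0e^{\mu(\eta-\tau)}PN(y(\tau))\,d\tau .
\end{align*}
Since $|N(y(\tau))|\le C\|y\|^2e^{4\tau}$ and $\mu>4$, both integrals are $O(\|y\|^2e^{4\eta})$. In the same way,
$\|\cT y-\cT\tilde y\|\le C(\|y\|+\|\tilde y\|)\|y-\tilde y\|$. Hence, for small $k$, the map $\cT$ is a uniform
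contraction of a small ball. Its fixed point is continuous in $k$, satisfies $\|y\|\le C|k|$, and solves
$\dot y=Jy+N(y)$. This proves \eqref{expan}.

The subspace $\{p=q=0\}$ contains $X_{03}$ and is preserved by $J$, $P$ and $N$, so the fixed point takes values
in it when $\kappa=0$. For $n=0$, apply the same argument to the planar system with $J=A$ and $P=0$, and lift
the result by \eqref{surf}.
\end{proof}

\subsection{Behavior as $\eta\to\infty$}

Next we show that upper and lower bounds on $r$ and $s$ already imply convergence.

\begin{lemma}\label{lem:conv}
Let $n\ge0$ be small, and let $\chi$ be a solution in $\cP$ with maximal forward interval $[0,\eta_+)$. Suppose
that $r$ and $s$ stay in a compact subset of $(0,\infty)$. Then $\eta_+=\infty$. Moreover, $\chi\to M_1$ if
$p,q>0$, and $\chi\to M_0$ if $p\equiv q\equiv0$.
\end{lemma}

\begin{proof}
The derivative $\dot q=q(1-q)+pr(b-\lambda q)$ is negative when $q>\max\{1,b/\lambda\}$, so $q$ is bounded.
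Also $\dot p\le Cp$. Hence $\eta_+=\infty$.

Suppose that $p,q>0$. By \eqref{lyap},
\begin{equation}\label{pdecay}
 p=e^Lq^{1+\beta}(s^\alpha r^n)^{\frac{\beta}{1+\alpha}}\le Ce^{-(\beta-1)\eta}.
\end{equation}
Thus, for every $\varepsilon>0$, we eventually have $q(1-\varepsilon-q)\le\dot q\le q(1-q)+\varepsilon$, and so
$q\to1$. In both cases of the lemma, therefore, $(p,q)\to(0,i)$ with the appropriate $i\in\{0,1\}$. If $n=0$, we
conclude by \eqref{surf}.

If $n>0$, the $\omega$-limit set $\Omega$ of $\chi$ is a nonempty compact invariant subset of $\Pi_i\cap\cP$.
Take a point of $\Omega$ where $r$ is largest. The whole orbit through it lies in $\Omega$, so $\dot r=0$ and
$\ddot r\le0$ at this point, and \eqref{maxp} gives $\max_\Omega r\le r_i$. Likewise $\min_\Omega r\ge r_i$.
So $r=r_i$ on $\Omega$, whence $g=0$ and $\dot r=0$ there. By \eqref{short} this forces $h=0$, that is, $s=s_i$.
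Thus $\Omega=\{M_i\}$.
\end{proof}

\section{Existence via shooting}\label{sec:proof}

\begin{theorem}\label{thm}
Let $\alpha>0$, $-1<m<\alpha$ and $0<\Lambda<\frac{2(\alpha-m)}{1+m}$. There is $n_0=n_0(\alpha,m,\Lambda)>0$
such that, for all $n\in[0,n_0)$ and $\lambda\in(0,\Lambda]$, system \eqref{S} has a solution
$\chi:\R\to(0,\infty)^4$ with
\[
 \lim_{\eta\to\infty}\chi(\eta)=M_1,\qquad
 \lim_{\eta\to-\infty}e^{-2\eta}\big(\chi(\eta)-M_0\big)=\kappa X_{01}\quad\text{for some }\kappa>0 .
\]
\end{theorem}

Taking $\Lambda=\lambda$ gives \cite[Theorem 1]{LKT} over its whole range of parameters. In view of Section
\ref{sec:char}, the task is to find an orbit $\chi_k$ with $\kappa>0$ on which $r$ and $s$ are bounded above
and away from zero.

\subsection{The inviscid case $n=0$}

\begin{proof}[Proof of Theorem \ref{thm} for $n=0$]
Take the solution of Lemma \ref{lem:local} with a small $\kappa>0$ and continue it forward. It has $s\equiv s_*$
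and $r=a-\lambda\beta w$. As long as $r>0$ we have $p,q>0$, and so $r<a$. Suppose that $r$ reaches $\rho$ for a
first time. At that point $w=1+(r_1-\rho)/(\lambda\beta)>1$, and $\dot r=-\lambda\beta\dot w$ together with
\eqref{wdot} gives
\[
 (1+\lambda^2\beta p)\,\dot r=\lambda\beta\big(w(w-1)+p\rho(1-\rho)\big)>0,
\]
which is impossible. Hence $\rho<r<a$ throughout, and $\chi\to M_1$ by Lemma \ref{lem:conv}.
\end{proof}

\subsection{The slab $\rho\le r\le R$}

\begin{lemma}\label{lem:slab}
Let $n>0$ be small. Let $\chi:(-\infty,\eta_1]\to\cP$ be a solution with $\rho\le r\le R$ that tends to $M_0$ as
$\eta\to-\infty$. Then:
\begin{itemize}
\item[(i)] $s=s_*+O(n)$ and $h=O(n)$ on $(-\infty,\eta_1]$;
\item[(ii)] $\dot r(\eta_1)>0$ if $r(\eta_1)=R$, and $\dot r(\eta_1)<0$ if $r(\eta_1)=\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $z=sr^{-n}$ and $\psi(r)=r^{-n}\big(s_*-\frac{n}{(1+\alpha)r}\big)$, so that
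$h=r^{1+n}(z-\psi(r))$. By \eqref{logs}, $z$ decreases when it is above the interval $\psi([\rho,R])$ and
increases when it is below. Its limit at $-\infty$ is $\psi(a)$, so $z$ always lies in this interval. Since
$\psi=s_*+O(n)$ and $r^n=1+O(n)$ on $[\rho,R]$, both estimates follow.

(ii) If $r(\eta_1)=R$, then $w\ge0$, \eqref{levels} and (i) give $g+\alpha h\ge1/\beta+O(n)>0$ at $\eta_1$, so
$\dot r(\eta_1)>0$.

If $r(\eta_1)=\rho$, then $\dot r(\eta_1)\le0$. Suppose that equality holds. Then $\ddot r(\eta_1)\ge0$, because
$r\ge\rho$ to the left of $\eta_1$. On the other hand, at $\eta_1$ we have $g=-\alpha h=O(n)$, and so by
\eqref{levels}
\[
 \lambda(w-1)=g+\frac{r_1-\rho}{\beta}\ge\frac{\rho}{2\beta}.
\]
In particular $w(1-w)\le-(w-1)^2$. Also $pr(r-1)\le0$, since $\rho<1$. Now \eqref{key} gives
\[
 n\lambda^2\,\frac{\ddot r}{r}\le-\frac{\rho^2}{4\beta^2}+O(n)<0,
\]
a contradiction.
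\end{proof}

\subsection{Shooting for $n>0$}

\begin{proof}[Proof of Theorem \ref{thm} for $n>0$]
Fix a small $n>0$ and $\lambda\in(0,\Lambda]$. For $\varphi\in[0,\pi]$, let $\chi^\varphi$ be the maximal solution
extending $\chi_k$, where $k=(\kappa,\kappa')=\varepsilon(\sin\varphi,\cos\varphi)$. By \eqref{expan} we can
choose $\varepsilon>0$ so small that all these solutions have $\rho<r<R$ and $s>0$ on $(-\infty,0]$, while
$r(0)>a$ for $\varphi=0$ and $r(0)<a$ for $\varphi=\pi$. The solutions $\chi^0$ and $\chi^\pi$ lie in $\Pi_0$.
All the others have $\kappa>0$, so they lie in $(0,\infty)^4$ for $\eta$ near $-\infty$, and hence for as long
as they exist.

Let $I_+$ be the set of $\varphi$ for which $r$ leaves $(\rho,R)$ and does so first at $R$. Define $I_-$ likewise
with $\rho$ in place of $R$. These sets are disjoint. The first exit is transversal by Lemma
\ref{lem:slab}(ii), so both sets are open in $[0,\pi]$ by continuous dependence on $\chi^\varphi(0)$. If $\varphi$
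belongs to neither, then $\chi^\varphi$ satisfies the hypotheses of Lemma \ref{lem:conv}, by Lemma
\ref{lem:slab}(i).

We claim that $0\in I_+$. Along $\chi^0$ we have $r(-\infty)=a<r(0)$, and by \eqref{maxp} the function $r$ has no
local maximum with value above $a=r_0$. Hence $r(\eta)\ge r(0)>a$ for $\eta\ge0$. So $\chi^0$ neither reaches
$r=\rho$ nor converges to $M_0$ as $\eta\to\infty$, and by Lemma \ref{lem:conv} it must reach $r=R$.
Symmetrically, along $\chi^\pi$ we have $r(\eta)\le r(0)<a$ for $\eta\ge0$, and $\pi\in I_-$.

Since $[0,\pi]$ is connected, some $\varphi\in(0,\pi)$ lies outside $I_+\cup I_-$. By Lemma \ref{lem:conv},
$\chi^\varphi$ is defined on $\R$ and converges to $M_1$. By \eqref{expan}, it has the required behavior at
$-\infty$, with $\kappa=\varepsilon\sin\varphi>0$.
\end{proof}

\begin{remark}
The method of \cite{LKT} also exhibits the orbit as a transversal intersection of invariant manifolds. This is
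not part of the statement of their theorem, and our argument neither uses it nor proves it.
\end{remark}

\section{Localization of the profiles}\label{sec:loc}

Given the orbit of Theorem \ref{thm}, put $\xi=e^\eta$ and
\begin{equation}\label{back}
 \Sigma=\Big(s^\alpha r^n\big(\xi^2/p\big)^{\alpha-m-n}\Big)^{1/D},\quad
 \Gamma=\frac{p\Sigma}{\xi^2},\quad V=\frac{q\Sigma}{b\xi},\quad U=r\Gamma,\quad \Theta=\frac{\Sigma\Gamma}{s}.
\end{equation}
Then $\Sigma=\Theta^{-\alpha}\Gamma^mU^n$. Using \eqref{short}, \eqref{logs} and $as_0=2b$, we find
\[
 \frac{\xi\Sigma'}{\Sigma}=w,\qquad \frac{\xi\Gamma'}{\Gamma}=\frac{r-a}{\lambda},\qquad
 \frac{\xi V'}{V}=\frac{bpr}{q},\qquad \frac{\xi\Theta'}{\Theta}=\frac{rs-2b}{\lambda},
\]
which are the differential equations in \eqref{ode}. In these variables $e^L=\xi^{1-\beta}(bV)^{-1-\beta}$,
so \eqref{lyap} is the statement that $V$ increases.

\begin{proposition}\label{prop:prof}
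As $\xi\to0$, each of $\Gamma$, $\Theta$, $\Sigma$, $U$ and $V/\xi$ equals a positive constant plus $O(\xi^2)$.
As $\xi\to\infty$, each of $V$, $\Sigma/\xi$, $\xi^\beta\Gamma$, $\xi^\beta U$ and $\xi^{\beta-1}\Theta$ has a finite
positive limit.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{expan} and \eqref{back}. By \eqref{pdecay},
$0<V'/V=O(\xi^{-\beta})$ as $\xi\to\infty$, so $V$ has a finite positive limit. The other limits follow from
$\chi\to M_1$, \eqref{back} and the relation $\Gamma^{\alpha-m-n}=s^\alpha r^n\Sigma^{-1-\alpha}$.
\end{proof}

The proposition includes the resonant case $\beta=2$, so the logarithmic corrections listed for that case in
\cite[Proposition 8.1]{LKT} do not occur. Extend $V$ to $\xi<0$ as an odd function and the other profiles as
even functions. For fixed $x\ne0$ and $t\to\infty$, the resulting solution of \eqref{pde} satisfies
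\[
 \frac{\gamma(t,x)}{\gamma(t,0)}\asymp\frac{u(t,x)}{u(t,0)}\asymp t^{-\lambda\beta},\qquad
 \frac{\theta(t,x)}{\theta(t,0)}\asymp t^{-\lambda(\beta-1)},\qquad
 \frac{\sigma(t,0)}{\sigma(t,x)}\asymp t^{-\lambda}.
\]
Thus strain, strain rate and temperature concentrate at $x=0$, and the stress collapses there.

\end{document}
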